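\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the one component Serrin criterion]{A short proof of the scaling invariant Serrin criterion via one velocity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Wu and Zhang that a Leray weak solution of the Navier--Stokes equations with data in $L^2(\R^3)\cap L^3(\R^3)$ is regular whenever
\[
u_3\in L^{q,1}(0,T;L^p(\R^3)),\qquad \frac2q+\frac3p\le1,\quad 3<p<\infty.
\]
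A commutator estimate for the pressure shows that the kinetic energy on horizontal planes stays bounded, and this bound makes the $H^1$ estimate linear. The proof uses no dyadic decomposition, $\varepsilon$-regularity theorem or compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the Navier--Stokes equations in $\R^3$,
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_tu-\Delta u+u\cdot\na u+\na\pi=0,\\
\operatorname{div}u=0,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
with velocity $u=(u_1,u_2,u_3)$ and pressure $\pi$.

For every divergence free $u_0\in L^2$, Leray \cite{Leray} constructed a global weak solution. By a \emph{Leray weak solution} on $(0,T)$ we mean a distributional solution $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ which is weakly continuous in $L^2$, takes the value $u_0$ at $t=0$, and satisfies
\[
\|u(t)\|_{L^2}^2+2\int_0^t\|\na u\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2,\qquad 0<t<T.
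\]
Such a solution is regular if $u\in L^q(0,T;L^p)$ with $\frac2q+\frac3p\le1$ and $p\ge3$; see \cite{Prodi,Serrin,Giga}, and \cite{ESS} for $p=3$. When equality holds, this condition is invariant under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$.

Conditions of the same kind on $u_3$ alone were obtained in \cite{NNP,KZ,CT,ZP}, with $\frac2q+\frac3p$ bounded away from $1$. Scaling invariant conditions on $u_3$ in Sobolev spaces are due to Chemin and Zhang \cite{CZ}, and were extended in \cite{CZZ,HLLZ} and recently in \cite{LYZ,GXZ}. In Lebesgue spaces, Chae and Wolf \cite{CW} covered the range $\frac2q+\frac3p<1$. Wang, Wu and Zhang \cite{WWZ} then reached equality, with the Lorentz space $L^{q,1}$ in time.

Our aim is to give a simple proof of their result, which reads as follows.

\begin{theorem}[\cite{WWZ}]\label{thm1}
Let $u$ be a Leray weak solution of \eqref{NS} on $(0,T)$ with $u_0\in L^2(\R^3)\cap L^3(\R^3)$. Assume that
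\begin{equation}\label{hyp}
u_3\in L^{q,1}(0,T;L^p(\R^3)),\qquad \frac2q+\frac3p\le1,\quad 3<p<\infty.
\end{equation}
Then $u$ is smooth in $\R^3\times(0,T)$.
\end{theorem}

In \cite{WWZ}, this is deduced from a bound for suitable weak solutions in the sense of \cite{CKN}. For us the bound is a corollary. We recall the definition.

\begin{definition}
A distributional solution $(u,\pi)$ of the Navier--Stokes equations in $\R^3\times(-1,0)$ is a suitable weak solution if
\[
u\in L^\infty(-1,0;L^2)\cap L^2(-1,0;H^1),\qquad \pi\in L^{3/2}(\R^3\times(-1,0)),
\]
and if, with $u$ taken weakly continuous in time,
\begin{multline}\label{LEI}
\int|u(t)|^2\phi(t)\,dx+2\int_{-1}^t\!\int|\na u|^2\phi\,dxds\\
\le\int_{-1}^t\!\int\Big(|u|^2(\pa_s\phi+\Delta\phi)+(|u|^2+2\pi)u\cdot\na\phi\Big)dxds
\end{multline}
for all $t\in(-1,0)$ and all nonnegative $\phi\in C_c^\infty(\R^3\times(-1,0])$.
\end{definition}

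\begin{theorem}[\cite{WWZ}]\label{thm2}
Let $(u,\pi)$ be a suitable weak solution in $\R^3\times(-1,0)$ with $u_3\in L^{q,1}(-1,0;L^p(\R^3))$, where $p,q$ are as in \eqref{hyp}. Then
\[
r^{-2}\int_{s_0-r^2}^{s_0}\int_{B_r(x_0)}|u|^3\,dxds\le C
\]
for all $0<r<\frac12$, $x_0\in\R^3$ and $s_0\in(-\frac12,0]$. The constant depends only on $p$, $q$, the norm of $u_3$, and $\mathcal E=\|u\|_{L^\infty_tL^2_x}^2+\|\na u\|_{L^2_tL^2_x}^2$.
\end{theorem}

The proof in \cite{WWZ} cuts space-time into dyadic slabs and splits the pressure into a harmonic part and dyadic pieces. It sums their interactions with an atomic decomposition of $L^{q,1}$, and passes to Theorem \ref{thm1} by the compactness argument of \cite{CW}. The same dyadic scheme underlies the related results in \cite{CLQ,CQZ}. We replace all of this by two a priori estimates for strong solutions, Propositions \ref{prop:M} and \ref{prop:H1}. Apart from standard inequalities, we quote only the classical local existence and weak--strong uniqueness theory, stated in Lemma \ref{lem:local}.

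\begin{remark}
Several ingredients come from earlier work. Testing the energy identity with the one dimensional heat kernel is an idea of Chae and Wolf \cite{CW}. The energy on horizontal planes is estimated in \cite[Section 2]{WWZ} for a model without pressure. The cancellation in the estimate of the horizontal gradient goes back to Kukavica and Ziane \cite{KZ}; see also \cite{CT,ZP}.

The closest work in method is that of Chen, Chen and Zhang \cite{CCZ}, on the different hypothesis $\pa_3u\in L^q_tL^p_x$, $\frac2q+\frac3p=2$. They too bound the energy on horizontal planes and then add two gradient inequalities with a large weight. Their pressure estimates rely on the assumed control of $\pa_3u$, which is not available here. What we add is the commutator estimate of Lemma \ref{lem:pressure}, and the form of the coupling in Proposition \ref{prop:H1}, which requires only $u_3\in L^q_tL^p_x$.
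\end{remark}

\begin{remark}
We do not settle the case $u_3\in L^q_tL^p_x$ with $\frac2q+\frac3p=1$. By Proposition \ref{prop:H1}, it would follow from a bound on the energy on horizontal planes.
\end{remark}

\section{The idea of the proof}

Write $x=(x_h,x_3)\in\R^2\times\R$, and set
\begin{equation}\label{defM}
U(t,x_3)=\int_{\R^2}|u(x_h,x_3,t)|^2dx_h,\qquad M(t)=\sup_{x_3\in\R}U(t,x_3).
\end{equation}
The quantity $M$ is scaling invariant. For a smooth decaying solution,
\[
\pa_tU-\pa_3^2U+2\int_{\R^2}|\na u|^2dx_h=-\pa_3\int_{\R^2}(|u|^2+2\pi)u_3\,dx_h.
\]
As observed in \cite{WWZ}, Duhamel's formula suggests a linear estimate for $M$, and the obstacle is that $\pi$ depends nonlocally on $u$.

In Duhamel's formula, however, $\pi$ is always multiplied by a function $\varphi(x_3)$, the derivative of the heat kernel. We use the standard device of moving $\varphi$ inside the Riesz transforms that define $\pi$. The main term is then no worse than $\varphi|u|^2$. At unit scale, the commutator has a kernel of size $\min(1,|y_3|)|y|^{-3}$. The $L^{p'}$ norm of this kernel in $y_h$ is integrable in $y_3$, so the commutator is controlled by $M$ alone.

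Once $M$ is bounded, the nonlinear term in the $H^1$ estimate is controlled by $M^2\|\na\na_hu\|_{L^2}^2$, where $\na_h=(\pa_1,\pa_2)$. This is a multiple of the dissipation in the estimate for $\na_hu$, and every nonlinear term of that estimate contains $u_3$. A weighted sum of the two estimates can therefore be closed by Gronwall's inequality.

\section{Energy estimates on horizontal planes}

In Sections 3 and 4 we take $3<p<\infty$ and $\frac2q+\frac3p=1$, unless stated otherwise. Thus
\begin{equation}\label{exponents}
1<p'=\frac p{p-1}<2<q<\infty,\qquad \frac1q-1=-\frac12-\frac3{2p}.
\end{equation}
Constants $C$ depend only on $p$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and $\|\cdot\|_{L^r_h}$ for the $L^r$ norm in $x_h$ at fixed $x_3$. Integrals without a specified domain are over $\R^3$.

We call a solution \emph{strong} on a time interval $I$ if $u\in C^\infty(I;H^k(\R^3))$ for every $k$. Its pressure is $\pi=\sum_{i,j}R_iR_j(u_iu_j)$, where $R_i$ are the Riesz transforms. Since $H^1(\R^3)\subset C_b(\R;L^2(\R^2))$, the function $U$ in \eqref{defM} is then continuous, and
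\begin{equation}\label{trace}
M(t)\le2\|u(t)\|_2\|\pa_3u(t)\|_2\le\|u(t)\|_{H^1}^2.
\end{equation}
We shall use the Gagliardo--Nirenberg inequality in the plane,
\begin{equation}\label{GN}
\|f\|_{L^{2r}_h}^2\le C_r\|f\|_{L^2_h}^{2/r}\|\na_hf\|_{L^2_h}^{2-2/r},\qquad 1\le r<\infty.
\end{equation}

Let $G_\tau(z)=\tau^{-1/2}G_1(z/\sqrt\tau)$ be the heat kernel on $\R$, where $G_1(z)=ce^{-z^2/4}$ has integral one. In the next two lemmas $u$ is a strong solution at a fixed time, $\tau>0$, $a\in\R$, and
\[
\Phi=G_\tau(x_3-a),\qquad \varphi=\pa_3\Phi,\qquad D=\int|\na u|^2\Phi\,dx.
\]

\subsection{Estimate for the nonlinear term}

\begin{lemma}\label{lem:nonlinear}
We have
\[
\big\|\varphi|u|^2\big\|_{p'}\le C\tau^{\frac1q-1}M^{\frac1{p'}}(\tau D)^{\frac1p}.
\]
\end{lemma}

\begin{proof}
Let $d(x_3)=\|\na u\|_{L^2_h}^2$. By \eqref{GN} with $r=p'$, we have $\||u|^2\|_{L^{p'}_h}\le CM^{1/p'}d^{1/p}$. H\"older's inequality in $x_3$, with $\frac1{p'}=\frac{p-2}p+\frac1p$, gives
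\[
\big\|\varphi|u|^2\big\|_{p'}\le CM^{\frac1{p'}}\big\|\varphi\,\Phi^{-\frac1p}\big\|_{L^{\frac p{p-2}}(\R)}\Big(\int_\R\Phi\,d\,dx_3\Big)^{\frac1p}.
\]
The last integral is $D$. The function $G_1'G_1^{-1/p}$ is a multiple of $ze^{-z^2/(4p')}$. Hence, by scaling, the norm of $\varphi\,\Phi^{-1/p}$ equals
\[
C\tau^{-1+\frac1{2p}+\frac{p-2}{2p}}=C\tau^{\frac1q-1+\frac1p}.\qedhere
\]
\end{proof}

\subsection{Estimate for the pressure}

\begin{lemma}\label{lem:pressure}
We have
\[
\|\varphi\pi\|_{p'}\le C\big\|\varphi|u|^2\big\|_{p'}+C\tau^{\frac1q-1}M.
\]
\end{lemma}

\begin{proof}
Recall from \cite{Stein} that $R_iR_j$ is bounded on $L^{p'}(\R^3)$, and that
\[
R_iR_jf=\mathrm{p.v.}\,K_{ij}*f-\tfrac13\delta_{ij}f,\qquad |K_{ij}(y)|\le C|y|^{-3}.
\]
It therefore suffices to bound $H=\varphi\pi-\sum_{i,j}R_iR_j(\varphi u_iu_j)$. The local terms cancel in $H$, so
\[
|H(x)|\le C\int\frac{|\varphi(x_3)-\varphi(x_3-y_3)|}{|y|^3}\,|u(x-y)|^2\,dy.
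\]
For fixed $x_3$ and $y_3\ne0$, the integral in $y_h$ is a convolution on $\R^2$, whose factors satisfy
\[
\big\||u(\cdot,x_3-y_3)|^2\big\|_{L^1_h}\le M,\qquad
\Big(\int_{\R^2}|y|^{-3p'}dy_h\Big)^{\frac1{p'}}=C|y_3|^{-1-\frac2p}.
\]
By the inequalities of Minkowski and Young,
\[
\|H(\cdot,x_3)\|_{L^{p'}_h}\le CM\int_\R\frac{|\varphi(x_3)-\varphi(x_3-y_3)|}{|y_3|^{1+2/p}}\,dy_3.
\]
We take the $L^{p'}$ norm in $x_3$ and use Minkowski's inequality again. Since $\varphi(x_3)=\tau^{-1}G_1'((x_3-a)/\sqrt\tau)$, the substitution $y_3=\sqrt\tau z$ yields
\[
\|H\|_{p'}\le CM\tau^{-1+\frac1{2p'}-\frac1p}\int_\R\frac{\|G_1'-G_1'(\cdot-z)\|_{L^{p'}(\R)}}{|z|^{1+2/p}}\,dz.
\]
The numerator is at most $C\min(1,|z|)$ and $0<\frac2p<1$, so the integral is finite. By \eqref{exponents}, the exponent of $\tau$ is $\frac1q-1$.
\end{proof}

\subsection{The bound on horizontal planes}

\begin{proposition}\label{prop:M}
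If $u$ is a strong solution on $[t_0,t_1]$, then
\[
\sup_{[t_0,t_1]}M\le2M(t_0)\exp\Big(C\|u_3\|_{L^{q,1}(t_0,t_1;L^p)}^q\Big).
\]
\end{proposition}

\begin{proof}
Let $b(s)=\|u_3(s)\|_p$. Fix $t_0\le t'<t\le t_1$ and $a\in\R$. For $t'\le s<t$, define $\Phi$, $\varphi$, $D$ as above with $\tau=t-s$, so that $\pa_s\Phi+\Delta\Phi=0$. Multiplying \eqref{NS} by $2u\Phi$ and integrating, we find
\[
\frac d{ds}\int|u|^2\Phi\,dx+2D=\int(|u|^2+2\pi)\,u_3\,\varphi\,dx.
\]
Put $\beta(s)=(t-s)^{1/q}b(s)$. By H\"older's inequality, Lemmas \ref{lem:nonlinear} and \ref{lem:pressure}, and Young's inequality, the right hand side is at most
\[
\frac{C\beta}\tau\Big(M+M^{\frac1{p'}}(\tau D)^{\frac1p}\Big)\le D+\frac C\tau\big(\beta+\beta^{p'}\big)M.
\]
The integral $\int|u|^2\Phi\,dx$ is at most $M(t')$ at $s=t'$. It tends to $U(t,a)$ as $s\uparrow t$, because $U$ is bounded and continuous. Integrating in $s$ and taking the supremum over $a$, we obtain
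\[
M(t)\le M(t')+C\int_{t'}^t\big(\beta+\beta^{p'}\big)M(s)\frac{ds}{t-s}.
\]
Lemma \ref{lem:lorentz}(i), with $r=1$ and $r=p'$, now gives
\begin{equation}\label{step}
M(t)\le M(t')+C_1\Big(\|b\|_{L^{q,1}(t',t)}+\|b\|_{L^{q,1}(t',t)}^{p'}\Big)\sup_{[t',t]}M.
\end{equation}

Define $\varepsilon>0$ by $C_1(\varepsilon+\varepsilon^{p'})=\frac12$. On any interval $[t',t'']$ with $\|b\|_{L^{q,1}(t',t'')}\le\varepsilon$, taking the supremum over $t$ in \eqref{step} gives $\sup_{[t',t'']}M\le2M(t')$. Here the supremum is finite by \eqref{trace}. By Lemma \ref{lem:lorentz}(ii), $[t_0,t_1]$ splits into $N\le1+\varepsilon^{-q}\|b\|_{L^{q,1}(t_0,t_1)}^q$ such intervals. Hence $\sup_{[t_0,t_1]}M\le2^NM(t_0)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first show that a bound on $M$ makes the $H^1$ estimate linear.

\begin{proposition}\label{prop:H1}
Let $u$ be a strong solution on $[t_0,t_1]$ with $M(t)\le m$ there. Then, for $t\in[t_0,t_1]$,
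\[
\|\na u(t)\|_2^2\le C(1+m^2)\|\na u(t_0)\|_2^2\exp\Big(Cm^{2q}\int_{t_0}^t\|u_3\|_p^q\,ds\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The full gradient.} Testing \eqref{NS} with $-2\Delta u$ and using the Cauchy--Schwarz inequality, we get
\[
\frac d{dt}\|\na u\|_2^2+\|\Delta u\|_2^2\le\int|u|^2|\na u|^2dx.
\]
An integration by parts shows that
\[
\int|u|^2|\na u|^2dx+\frac12\big\|\na|u|^2\big\|_2^2=-\int|u|^2u\cdot\Delta u\,dx\le\frac12\|u\|_6^6+\frac12\|\Delta u\|_2^2.
\]
On each horizontal plane, \eqref{GN} with $r=3$ and the inequality $\|\na_hu\|_{L^2_h}^2\le\|u\|_{L^2_h}\|\Delta_hu\|_{L^2_h}$ give
\[
\|u\|_{L^6_h}^6\le C\|u\|_{L^2_h}^2\|\na_hu\|_{L^2_h}^4\le Cm^2\|\Delta_hu\|_{L^2_h}^2.
\]
Integrating this in $x_3$, we conclude that
\begin{equation}\label{full}
\frac d{dt}\|\na u\|_2^2+\frac12\|\Delta u\|_2^2\le K\|\na\na_hu\|_2^2,\qquad K=C_2m^2,
\end{equation}
with an absolute constant $C_2$.

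\emph{Step 2. The horizontal gradient.} Testing \eqref{NS} with $-\Delta_hu$ gives
\[
\frac12\frac d{dt}\|\na_hu\|_2^2+\|\na\na_hu\|_2^2=-\sum_{k=1}^2\sum_{i,j=1}^3\int\pa_ku_i\,\pa_iu_j\,\pa_ku_j\,dx.
\]
Each term with $i=3$ or $j=3$ contains the factor $\pa_ku_3$. For the other terms, let $A=(\pa_ku_i)_{k,i=1,2}$. Since $A^2=(\operatorname{tr}A)A-(\det A)I$ and $\operatorname{tr}A=-\pa_3u_3$,
\[
\sum_{i,j,k=1}^2\pa_ku_i\,\pa_iu_j\,\pa_ku_j=A^2:A=-\pa_3u_3\,\big(|A|^2-\det A\big).
\]
Thus the integrand is a sum of terms, each a first derivative of $u_3$ times a quadratic form in $\na u$. We integrate by parts to remove the derivative from $u_3$, and then apply the H\"older and Sobolev inequalities:
\begin{equation}\label{horizontal}
\begin{split}
\frac d{dt}\|\na_hu\|_2^2+2\|\na\na_hu\|_2^2&\le C\|u_3\|_p\|\na u\|_{\frac{2p}{p-2}}\|\na^2u\|_2\\
&\le C\|u_3\|_p\|\na u\|_2^{1-\frac3p}\|\Delta u\|_2^{1+\frac3p}.
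\end{split}
\end{equation}

\emph{Step 3. The weighted sum.} Let $X=\|\na u\|_2^2+K\|\na_hu\|_2^2$, and add $K$ times \eqref{horizontal} to \eqref{full}. The right hand side of \eqref{full} is absorbed. As $1-\frac3p=\frac2q$, Young's inequality gives
\begin{align*}
X'+\frac12\|\Delta u\|_2^2&\le CK\|u_3\|_p\|\na u\|_2^{\frac2q}\|\Delta u\|_2^{2-\frac2q}\\
&\le\frac12\|\Delta u\|_2^2+CK^q\|u_3\|_p^q\,X.
\end{align*}
The proposition follows from Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $T<\infty$. On a bounded interval, $L^{q,1}\subset L^{q_0,1}$ for $q\ge q_0$, so we may also assume $\frac2q+\frac3p=1$.

By Lemma \ref{lem:lorentz}(i) with $r=q$, we have $\|u_3\|_{L^q_tL^p_x}\le\|u_3\|_{L^{q,1}_tL^p_x}$. Propositions \ref{prop:M} and \ref{prop:H1}, together with \eqref{trace}, therefore show that every strong solution on $[t_0,t_1]$ satisfies
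\begin{equation}\label{apriori}
\sup_{[t_0,t_1]}\|\na u\|_2\le F\big(\|u(t_0)\|_{H^1},\|u_3\|_{L^{q,1}(t_0,t_1;L^p)}\big).
\end{equation}
Here $F$ is finite, nondecreasing in each argument, and depends only on $p$.

Let $T^*\in(0,T]$ be given by Lemma \ref{lem:local}, and fix $t_0\in(0,T^*)$. Letting $t_1\uparrow T^*$ in \eqref{apriori}, we see that $\|\na u\|_2$ is bounded on $[t_0,T^*)$. Hence $T^*=T$, and $u$ is strong on $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again we may assume $\frac2q+\frac3p=1$. Take $\phi=\chi(x/R)\theta(s)$ in \eqref{LEI}, where $\chi\in C_c^\infty(\R^3)$ is nonnegative and equals one near the origin. The functions $|u|^2$, $|u|^3$ and $|\pi||u|$ are integrable on $\R^3\times(-1,0)$, so the terms containing derivatives of $\chi$ vanish as $R\to\infty$. Now let $\theta$ approximate the indicator function of $\{s>\sigma\}$, where $\sigma$ is a Lebesgue point of $\|u(\cdot)\|_2^2$. We obtain
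\[
\|u(t)\|_2^2+2\int_\sigma^t\|\na u\|_2^2\,ds\le\|u(\sigma)\|_2^2,\qquad \sigma<t<0.
\]
Thus $u$ is a Leray weak solution on $(\sigma,0)$ for almost every $\sigma$. Choose such a $\sigma<-\frac78$ with $u(\sigma)\in H^1\subset L^2\cap L^3$. By the proof of Theorem \ref{thm1}, $u$ is strong on $(\sigma,0)$.

There is $t_0\in(-\frac78,-\frac34)$ with $\|u(t_0)\|_{H^1}^2\le8\mathcal E$. By \eqref{apriori} and Sobolev's inequality, $\|u(s)\|_6\le L$ for $-\frac34\le s<0$, where $L$ depends only on $p$, $\mathcal E$ and the norm of $u_3$. H\"older's inequality then gives
\[
r^{-2}\int_{s_0-r^2}^{s_0}\int_{B_r(x_0)}|u|^3\,dxds\le Cr^{3/2}L^3.\qedhere
\]
\end{proof}

\appendix
\section{Two standard lemmas}

The first lemma is the classical local theory.

\begin{lemma}\label{lem:local}
Let $u$ be a Leray weak solution on $(0,T)$ with $u_0\in L^2\cap L^3$. There is $T^*\in(0,T]$ such that $u$ is strong on $(0,T^*)$ and, if $T^*<T$, then $\|\na u(t)\|_2$ is unbounded as $t\uparrow T^*$.
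\end{lemma}

Indeed, the local solution of Kato \cite{Kato} with data in $L^2\cap L^3$ is a Leray weak solution and is strong for positive times. It belongs to $L^5(\R^3\times(0,T'))$ for every $T'$ less than its lifespan \cite{Kato,Giga}. So it coincides with $u$, by the uniqueness theorem of Prodi and Serrin \cite{Prodi,Serrin}. It can be continued as long as its $H^1$ norm stays bounded \cite{Leray}. See \cite{RRS} for a textbook account.

\smallskip

For $1<q<\infty$ and a measurable $f\ge0$ on an interval $I$, with decreasing rearrangement $f^*$, we use the norm
\begin{equation}\label{norm}
\|f\|_{L^{q,1}(I)}=\int_0^\infty\tau^{\frac1q}f^*(\tau)\frac{d\tau}\tau=q\int_0^\infty\big|\{s\in I:f(s)>\lambda\}\big|^{\frac1q}d\lambda.
\end{equation}

\begin{lemma}\label{lem:lorentz}
Let $I=(t',t)$ be bounded and let $0\le f\in L^{q,1}(I)$.
\begin{enumerate}
\item[(i)] For $1\le r\le q$,
\[
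\int_{t'}^t\big((t-s)^{\frac1q}f(s)\big)^r\frac{ds}{t-s}\le\|f\|_{L^{q,1}(I)}^r.
\]
\item[(ii)] For every $\varepsilon>0$, the interval $I$ splits into at most $1+\varepsilon^{-q}\|f\|_{L^{q,1}(I)}^q$ intervals $I_j$ with $\|f\|_{L^{q,1}(I_j)}\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The weight $\tau^{r/q-1}$ is nonincreasing. By the Hardy--Littlewood rearrangement inequality, the integral is at most $\int_0^\infty(\tau^{1/q}f^*(\tau))^r\frac{d\tau}\tau$. Since $f^*$ is nonincreasing, $\tau^{1/q}f^*(\tau)\le\|f\|_{L^{q,1}(I)}$ for all $\tau$. Applying this to $r-1$ of the factors proves (i).

(ii) By the last expression in \eqref{norm} and dominated convergence, the norm of $f$ on a subinterval depends continuously on the endpoints. Starting from the left, we can thus cut off intervals on which the norm equals $\varepsilon$, until the norm on the remainder is at most $\varepsilon$. The same expression and Minkowski's inequality give $\sum_j\|f\|_{L^{q,1}(I_j)}^q\le\|f\|_{L^{q,1}(I)}^q$ for disjoint $I_j\subset I$. Hence at most $\varepsilon^{-q}\|f\|_{L^{q,1}(I)}^q$ intervals are cut off.
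\end{proof}

\end{document}
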